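\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}}
\newcommand{\Db}{\overline{D}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Sur}{Sur}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\PConf}{PConf}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}

\title{A short proof of Wood's theorem on pointed Cohen-Lenstra moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Wood's theorem on the moments of the pair $(\Pic^0(C_K),\infty_1-\infty_2)$, as $K$ varies over real quadratic extensions of $\F_q(t)$. No theorem about Hurwitz spaces is assumed. We prove the required homological stability in about a page, by filtering an explicit complex of words according to the length of the first block. We find the main term by an elementary orbit count and the cup product.
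\end{abstract}

\maketitle

\section{Introduction}

The heuristics of Cohen and Lenstra \cite{CL} model the odd part of a real quadratic class group as a random group modulo a random element. Over a function field, both the group and the element can be seen. Let $K/\F_q(t)$ be real quadratic, so that its smooth projective curve $C_K$ has two rational points $\infty_1,\infty_2$ above $\infty$. The affine class group of $K$ is the quotient of $\Pic^0(C_K)$ by the class of $\infty_1-\infty_2$. Wood \cite{Wood} conjectured a joint distribution for this group and this element, and supported the conjecture by computing moments.

For a finite abelian group $A$ and $a\in A$, let $s_K(A,a)$ be the number of surjective homomorphisms $\Pic^0(C_K)\to A$ sending $\infty_1-\infty_2$ to $a$. Composing with $-1$ shows that the order of the two points does not matter. Let $M_{q,m}(A,a)$ be the average of $s_K(A,a)$ over the real quadratic $K/\F_q(t)$ whose discriminant has norm $q^{2m}$. In this paper we give a new proof of the following.

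\begin{theorem}[Pointed moments, Theorem 1.3 of \cite{Wood}]\label{T:main}
Suppose that $A$ is a finite abelian group of odd order and $a\in A$. Both
$$
\limsup_{m\to\infty}M_{q,m}(A,a)\qquad\text{and}\qquad\liminf_{m\to\infty}M_{q,m}(A,a)
$$
tend to $1/|A|$ when $q$ tends to infinity through odd prime powers with $(q(q-1),|A|)=1$.
\end{theorem}

As in work of Yu, Achter \cite{Achter}, Ellenberg, Venkatesh, and Westerland \cite{EVW}, and Wood, we count points on a cover of configuration space with the trace formula. One has to construct the cover, find the action of Frobenius on its components, and bound its $i$th Betti number exponentially in $i$, uniformly in $m$. Wood takes these three inputs from the theory of Hurwitz schemes \cite{RoWe,EVW2}, the lifting invariant of \cite{EVW2}, and the homological stability theorem of \cite{EVW}. We prove all three here.

The Betti bound is the main difficulty. Its proof in \cite{EVW} uses the connectivity of an arc complex, a Koszul-like complex, and a regularity theorem for modules over the ring of components. Randal-Williams \cite{RW} streamlined this argument. The simplest proof that we know of, and the closest to ours, is that of Landesman and Levy \cite[Section 3]{LL25}. They replace the regularity theorem by a nilpotence argument, which gives a stability criterion for $\mathbb{E}_1$-algebras. To apply it, one also needs a vanishing line for the bar construction on the chains of Hurwitz spaces.

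We keep the stabilizing element $U$ of \cite{EVW}, the passage to a quotient by $U$ as in \cite{RW,LL25}, and the use of nilpotence from \cite{LL25}. Our simplification is to take this quotient in the classical finite complex that computes the homology of braid groups. That complex is a free algebra, and removing the first factor of a monomial gives the inductive step directly. No arc complex, bar construction, Koszul complex, or higher algebra is then needed. The same complex was applied to Hurwitz spaces by Ellenberg, Tran, and Westerland \cite{ETW}. Ma \cite{Ma1} used filtrations of it by blocks to extend a vanishing theorem of Ellenberg and Shusterman \cite{ES}. In \cite{Ma2} he filters a two-sided cone of it by two blocks, and obtains far better stable ranges than ours. The main theorem there takes stability as a hypothesis.

The other two inputs also become short. Our cover is an open and closed part of the local system $H^1_c(-,A)$ of the affine curves $y^2=f(t)$, so there is no moduli space to construct, and $a$ enters only as a deck transformation. The Schur covers and the Galois theory of the lifting invariant are replaced by an upper bound for the number of components, together with the remark that the cup product takes that many values.

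We quote only general results: class field theory, the foundations of \'etale cohomology, Deligne's bound, and classical facts on braid groups. We note that for $a=0$, Landesman and Levy \cite{LL24} have shown that the limit in $m$ exists and equals $1/|A|$ for each sufficiently large $q$ as above. That is a stronger statement, which needs the value of the stable homology, and we do not reprove it.

\subsection{Outline of the paper}
Section~\ref{S:orbits} contains the facts we need on braid orbits. In Section~\ref{S:homology} we prove homological stability and the Betti bound. In Section~\ref{S:fields} we construct the cover and prove Theorem~\ref{T:main}.

\subsection{Notation}
We fix a finite abelian group $A$ of odd order $N$. A \emph{word} of length $n$ is an element of $A^n$, and its entries are its \emph{letters}. The braid group $B_n$, with standard generators $\sigma_1,\dots,\sigma_{n-1}$, acts on words on the left by
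\begin{equation}\label{E:action}
\sigma_j(\dots,x_j,x_{j+1},\dots)=(\dots,2x_j-x_{j+1},x_j,\dots).
\end{equation}
The \emph{span} of a non-empty word is the smallest coset of a subgroup of $A$ that contains its letters. It is constant on orbits. For even $n>0$, let $W_n$ be the $B_n$-set of words of length $n$ that have span $A$ and satisfy $x_1-x_2+\dots-x_n=0$.

\section{Braid orbits of words}\label{S:orbits}

In this section we study the monoid $\M=\coprod_{n\geq0}B_n\backslash A^n$ of orbits under concatenation. It has generators $e_x$ for $x\in A$, and relations
$$
e_xe_y=e_{2x-y}e_x.
$$
Let $R=\bigoplus_nR_n$ be the monoid algebra $\Q[\M]$, graded by length. We put
$$
z_x=e_x^2\qquad\text{and}\qquad U=\sum_{x\in A}z_x\in R_2.
$$
The first two lemmas are a dihedral form of the arguments in \cite[Section 3]{EVW} (see also \cite[Proposition A.3.1]{EL}).

\begin{lemma}\label{L:squares}
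The elements $z_x$ are central in $\M$. If $w\in\M$ has span $B$, then
\begin{enumerate}
\item $wz_x$ is the same for all $x\in B$, and
\item if $w$ has length greater than $2N$, then $w=w'z_x$ for some $x\in B$ and some $w'$ with span $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $z_xe_y=e_xe_{2x-y}e_x=e_yz_x$, so $z_x$ is central. We also have $e_yz_x=z_{2y-x}e_y$, and so $wz_x=wz_{2y-x}$ whenever $y$ is a letter of a word representing $w$. Using two letters $y,y'$, we see that $wz_x$ is unchanged when $x$ is translated by $2(y-y')$. As $N$ is odd, the group generated by these translations is transitive on $B$. This gives (1).

In a word of length greater than $2N$, some letter $x$ occurs three times. The relations let us move a letter to the right without changing it. Moving these three letters to the end, starting with the rightmost, gives $w=w''e_x^3$. We take $w'=w''e_x$.
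\end{proof}

\begin{lemma}\label{L:U}
For $n>2N$, we have $R_n=R_{n-2}U$.
\end{lemma}

\begin{proof}
Let $w\in\M$ have length $n$ and span $B$. With $w'$ as in Lemma~\ref{L:squares},
$$
w'U=|B|\,w+\sum_{y\notin B}w'z_y .
$$
Each term of the last sum has span strictly larger than $B$. So $w\in R_{n-2}U$, by downward induction on $|B|$.
\end{proof}

The next proof begins with the cancellation argument of Conway and Parker (see \cite[Appendix]{FV}). For related computations of the group $G$ that appears in it, see \cite{Clauwens,EVW2}.

\begin{proposition}[Number of orbits]\label{P:orbits}
For all sufficiently large even $n$, the group $B_n$ has at most $|\wedge^2A|$ orbits on $W_n$.
\end{proposition}

\begin{proof}
Let $O_n\subset\M$ be the set of elements of length $n$ and span $A$. By Lemma~\ref{L:squares}, multiplication by $z_0$ maps $O_n$ onto $O_{n+2}$ for $n\geq2N$. These sets are finite, so the maps are bijective for all large $n$.

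Let $G$ be the group obtained from $\M$ by imposing $z_x=1$ for all $x$. Suppose that $w,w'\in O_n$ have the same image in $G$. Since the $z_x$ are central, $w\zeta=w'\zeta'$ in $\M$ for some products $\zeta,\zeta'$ of the $z_x$. By Lemma~\ref{L:squares}(1), this says that $wz_0^k=w'z_0^k$ for some $k$. Hence $O_n$ injects into $G$ for large $n$.

Let $G$ act on $A$ by $e_x(y)=2x-y$, so that $ge_yg^{-1}=e_{g(y)}$ for $g\in G$. Let $G^+$ be the subgroup of elements of even length. An element $e_{x_1}\cdots e_{x_n}$ of $G^+$ acts as translation by $2(x_1-x_2+\dots-x_n)$. We obtain a surjection $G^+\to A$ whose kernel $Z$ is central in $G$ and contains the image of $W_n$. The commutator therefore induces a surjection $\wedge^2A\to[G^+,G^+]$, and it is enough to show that $Z\subset[G^+,G^+]$.

The elements $g_x=e_xe_0$ generate $G^+$, and conjugation by $e_0$ inverts each of them. Thus $g_x^{2k}e_0=g_x^ke_0g_x^{-k}=e_{2kx}$, and taking $2k=N+1$ gives $g_x^N=1$. So the abelianization of $G^+$ has odd exponent, and $e_0$ acts on it by inversion. The image of $Z$ in it is fixed by $e_0$, and hence is trivial.
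\end{proof}

\section{Bounds on the homology of braid groups}\label{S:homology}

In this section we prove the form of the theorem of Ellenberg, Venkatesh, and Westerland that we need. Let $L=4N+4$ and $E=(2N)^L$.

\begin{theorem}[Betti bound]\label{T:betti}
For all $i,n\geq0$, we have $\dim H_i(B_n,\Q[A^n])\leq E^{i+1}$.
\end{theorem}

\subsection{The complex of words}
We recall the standard resolution for braid groups \cite{Salvetti,Squier,DS}, which goes back to the cells of Fox and Neuwirth \cite{FN}. The trivial right $\Q[B_n]$-module $\Q$ has a free resolution with one generator $c_I$ of degree $|I|$ for each $I\subset\{1,\dots,n-1\}$, and
$$
\partial c_I=\sum_{j\in I}(-1)^{\#\{k\in I\,:\,k<j\}}\,c_{I\setminus j}\sum_{\beta}\operatorname{sgn}(\beta)\,\tilde\beta .
$$
Here $\beta$ runs over the shortest representatives of the cosets $S_{I\setminus j}\beta$ in $S_I$, where $S_I\subset S_n$ is generated by the transpositions $(k\ \,k+1)$ with $k\in I$, and $\tilde\beta$ is the positive braid given by a reduced expression for $\beta$.

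Tensoring with $\Q[A^n]$ gives a complex $D(n)$ whose homology is $H_*(B_n,\Q[A^n])$. We write the basis element $c_I\otimes w$ as $[w_1|\cdots|w_r]$, cutting $w$ into non-empty \emph{blocks} by a bar after the $j$th letter for each $j\in\{1,\dots,n-1\}\setminus I$. A block of length $j$ contributes $j-1$ to the degree, and $\dim D(n)\leq(2N)^n$. We have $D(0)=\Q$, and we set $D(n)=0$ for $n<0$.

Each term of $\partial$ applies a braid within one block and cuts that block in two. Apart from the initial sign, the rule does not involve the other blocks. So if we multiply basis elements by juxtaposing them with a bar in between, then $D=\bigoplus_nD(n)$ is an algebra in which
\begin{equation}\label{E:leibniz}
\partial(uv)=(\partial u)v+(-1)^{\deg u}u\,\partial v .
\end{equation}
We have $H_0(D)=R$. We also write $U$ for the cycle $\sum_x[x|x]$ that represents $U\in R$.

\begin{lemma}\label{L:central}
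For every $h\in H_*(D)$, we have $Uh=hU$.
\end{lemma}

\begin{proof}
This is the usual braiding argument (compare \cite{EVW,RW}). Left and right multiplication by $[x|x]$ come from the maps of resolutions $c_I\mapsto c_{I+2}$ and $c_I\mapsto c_I$. So the maps they induce from $H_*(B_n,\Q[A^n])$ to $H_*(B_{n+2},\Q[A^{n+2}])$ are those given by the pairs
$$
\bigl(\sigma_j\mapsto\sigma_{j+2},\ w\mapsto(x,x,w)\bigr)\qquad\text{and}\qquad\bigl(\sigma_j\mapsto\sigma_j,\ w\mapsto(w,x,x)\bigr).
$$
The braid $\gamma=(\sigma_n\cdots\sigma_1)(\sigma_{n+1}\cdots\sigma_2)$ satisfies $\gamma\sigma_{j+2}\gamma^{-1}=\sigma_j$. Also $\gamma(x,x,w)=(w,x,x)$, since each letter of $w$ is reflected twice in $x$. Thus the two pairs differ by $(g\mapsto\gamma g\gamma^{-1},\ v\mapsto\gamma v)$, which induces the identity on group homology \cite[III.8.1]{Brown}. Now sum over $x$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:betti}}
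Right multiplication by $U$ is an injective chain map of $D$ that commutes with left multiplications. Let $\Db=D/DU$, so that $\Db(n)=D(n)/D(n-2)U$. We will prove that
\begin{equation}\label{E:vanish}
H_i(\Db(n))=0\qquad\text{for }n\geq L(i+1).
\end{equation}
Given this, $U\colon H_i(D(n-2))\to H_i(D(n))$ is surjective for $n\geq L(i+1)$. So every $H_i(D(n))$ is a quotient of some $H_i(D(n'))$ with $n'<L(i+1)$, and has dimension at most $(2N)^{L(i+1)}$, as required.

First we show that $R_{L-2}$ annihilates $H_*(\Db)$. The long exact sequence expresses the left $R$-module $H_*(\Db)$ as an extension of the kernel of $h\mapsto hU$ on $H_*(D)$ by its cokernel. By Lemma~\ref{L:central}, left multiplication by $U$ kills both. By Lemma~\ref{L:U}, so does $R_{2N+1}$. Hence $R_{L-2}=R_{2N+1}R_{2N+1}$ kills the extension.

Next we remove the first block. For $n\geq1$, the map $w\otimes u\mapsto[w]u$ identifies $D(n)$ with $\bigoplus_{j\geq1}\Q[A^j]\otimes D(n-j)$ as a vector space. For $n\geq3$ we can apply this to $D(n-2)$ as well, and we obtain
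$$
\Db(n)=\bigoplus_{j=1}^n\Q[A^j]\otimes\Db(n-j).
$$
Let $\Phi_j$ be the sum of the first $j$ summands. Every term of $\partial[w]$ has a first block shorter than $w$. So by \eqref{E:leibniz}, each $\Phi_j$ is a subcomplex, and
\begin{equation}\label{E:graded}
H_i(\Phi_j/\Phi_{j-1})=\Q[A^j]\otimes H_{i-j+1}(\Db(n-j)).
\end{equation}

We now prove \eqref{E:vanish} by induction on $i$, the case $i<0$ being trivial. Let $i\geq0$ and $n\geq Li+3$. For $j\geq2$ we have $n-j\geq L(i-j+2)$, so \eqref{E:graded} vanishes by induction. Thus $H_i(\Phi_1)\to H_i(\Db(n))$ is surjective, which says that
$$
H_i(\Db(n))=R_1\cdot H_i(\Db(n-1)).
$$
When $n\geq L(i+1)$, we may apply this $L-2$ times, and we find
$$
H_i(\Db(n))=R_{L-2}\cdot H_i(\Db(n-L+2))=0.
$$
This proves \eqref{E:vanish}, and the theorem.\qed

\section{Pointed moments of real quadratic function fields}\label{S:fields}

In this section we express the pointed moments as point counts, and estimate these using Proposition~\ref{P:orbits} and Theorem~\ref{T:betti}. We refer to \cite{Milne} for the foundations of \'etale cohomology.

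\subsection{Notation}
Let $n=2m\geq4$, let $q$ be a prime power coprime to $2N$, and let $F$ be the $q$th power Frobenius acting on $\Fb_q$-points. We use $\ell$-adic cohomology with $\ell=2$.

Let $\Conf_n$ be the scheme over $\Z[1/2N]$ of monic polynomials $f$ of degree $n$ with invertible discriminant. It carries the family of affine curves $C_f^\circ\colon y^2=f(t)$. Their completions $C_f$ form a smooth proper family of genus $m-1$, obtained by adding two disjoint sections $\infty_1,\infty_2$ on which $y/t^m=\pm1$. The map $f\mapsto\F_q(C_f)$ is a bijection from $\Conf_n(\F_q)$ to the set of real quadratic fields with discriminant of norm $q^n$. There are $q^n-q^{n-1}$ of them.

For a geometric point $f$, the group $H^1_c(C_f^\circ,A)$ classifies triples $(P,p_1,p_2)$, where $P\to C_f$ is an $A$-torsor and $p_j\in P$ lies above $\infty_j$. There is an exact sequence
\begin{equation}\label{E:ses}
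0\to A\to H^1_c(C_f^\circ,A)\to H^1(C_f,A)\to0,
\end{equation}
in which adding $a\in A$ is the map $\tau_a(P,p_1,p_2)=(P,p_1+a,p_2)$. These groups are the stalks of an exact sequence of sheaves on $\Conf_n$. The outer sheaves are finite and locally constant, by smooth and proper base change. Hence so is the middle one, and it is represented by a finite \'etale cover of $\Conf_n$.

Let $X_n$ be the part of this cover on which $P$ is connected, that is, on which the class of $P$ does not lie in $H^1(C_f,A')$ for any proper subgroup $A'\subset A$. It is open and closed, and is preserved by the $\tau_a$. In particular, $X_n$ is smooth and affine of relative dimension $n$ over $\Z[1/2N]$.

\subsection{Pointed surjections as fixed points}

\begin{proposition}\label{P:count}
For $a\in A$, we have
$$
\#\{x\in X_n(\Fb_q): Fx=\tau_ax\}=N(q^n-q^{n-1})\,M_{q,m}(A,a).
$$
\end{proposition}

\begin{proof}
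A point $(P,p_1,p_2)$ counted on the left lies over some $f\in\Conf_n(\F_q)$, and the class of $P$ is fixed by Frobenius. Fix such an $f$, and let $K=\F_q(C_f)$. The rational point $\infty_2$ splits the map $\pi_1(C_f)\to\operatorname{Gal}(\Fb_q/\F_q)$. So each Frobenius-fixed class $P$ has a unique model over $\F_q$ in which $\infty_2$ splits completely.

By unramified class field theory \cite[Chapter VI]{Serre}, these models correspond to the homomorphisms $\phi\colon\Pic(C_f)\to A$ with $\phi(\infty_2)=0$, and so to the homomorphisms $\Pic^0(C_f)\to A$. The torsor is geometrically connected exactly when $\phi(\Pic^0(C_f))=A$, and $F$ acts on its fiber above $\infty_j$ by adding $\phi(\infty_j)$. Therefore
$$
F(P,p_1,p_2)=\tau_{\phi(\infty_1-\infty_2)}(P,p_1,p_2).
$$
By \eqref{E:ses}, the points with a given $P$ form one free $A$-orbit. So exactly $Ns_K(A,a)$ points over $f$ satisfy $Fx=\tau_ax$, and we sum over $f$.
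\end{proof}

\subsection{Properties of the cover}
We compare characteristics in the manner of \cite[Section 7]{EVW}, using the following standard fact \cite[4.7.1]{Katz}. Let $T$ be connected, smooth and of finite type over $\Z[1/\ell]$, and let $u\colon V\to T$ be the complement of finitely many disjoint sections of $\mathbb{P}^1_T$. Then the functors $R^ju_!$ take lisse $\Q_\ell$-sheaves to lisse $\Q_\ell$-sheaves. (Tameness along the sections is automatic, because the generic point of $T$ has characteristic $0$.)

\begin{proposition}[Cohomology]\label{P:cohomology}
For all $i$, we have
$$
\dim H_c^{2n-i}(X_{n,\Fb_q},\Q_\ell)=\dim H_i(B_n,\Q[W_n])\leq E^{i+1}.
$$
\end{proposition}

\begin{proof}
Let $\PConf_n$ be the space of $n$ distinct ordered points on the affine line. Forgetting the points one at a time writes $\PConf_n\to\Spec\Z[1/2N]$ as a composite of maps $u$ as above. By the Leray spectral sequence, the compactly supported cohomology sheaves of its finite \'etale cover $X_n\times_{\Conf_n}\PConf_n$ are lisse on $\Spec\Z[1/2N]$. Taking $S_n$-invariants gives the same for $X_n$. So by base change, Artin's comparison theorem, and Poincar\'e duality, the left-hand side is $\dim H_i(X_n(\C),\Q)$.

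The space $\Conf_n(\C)$ is a $K(B_n,1)$ \cite{FN}, so for the equality it remains to identify a fiber of $X_n(\C)$ with the $B_n$-set $W_n$. Take $f$ with real roots $t_1<\dots<t_n$. The curve $C_f^\circ(\C)$ deformation retracts onto the chain of circles $v_1,\dots,v_{n-1}$ lying above the intervals $[t_j,t_{j+1}]$. The half twist $\sigma_j$ has a lift fixing $\infty_1$ and $\infty_2$, namely the Dehn twist about $v_j$ \cite[Section 9.4]{FM}. With suitable orientations, it sends $v_{j\pm1}$ to $v_{j\pm1}\mp v_j$ in homology and fixes the other $v_k$.

Poincar\'e duality gives $H^1_c(C_f^\circ,A)=H_1(C_f^\circ,A)=\bigoplus_jAv_j$. The map
$$
\sum_jb_jv_j\longmapsto(x_1,\dots,x_n)=(b_1,\ b_1+b_2,\ \dots,\ b_{n-2}+b_{n-1},\ b_{n-1})
$$
identifies this group with the words of alternating sum $0$. Put $b_0=b_n=0$. Then $\sigma_j$ adds $b_{j-1}-b_{j+1}=x_j-x_{j+1}$ to $b_j$, and so to both $x_j$ and $x_{j+1}$. This is the action \eqref{E:action}. The monodromy of $P$ around $v_j$ is the intersection number of its class with $v_j$, which is $\pm(x_j-x_{j+1})$. So $P$ is connected exactly when the word has span $A$, and the fiber is $W_n$.

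Finally, $\Q[W_n]$ is a direct summand of $\Q[A^n]$, so the inequality follows from Theorem~\ref{T:betti}.
\end{proof}

We distinguish components using the Weil pairing, an idea used in \cite[Section 8]{EVW} and \cite{LT}. Because of Proposition~\ref{P:orbits}, we need no theorem on symplectic monodromy.

\begin{proposition}[Components]\label{P:components}
There is an $n_0$, depending only on $A$, such that for even $n\geq n_0$ and all $a\in A$, the map $\tau_a^{-1}F$ fixes exactly $|(\wedge^2A)[q-1]|$ components of $X_{n,\Fb_q}$.
\end{proposition}

\begin{proof}
The cup product
$$
\omega(P,p_1,p_2)=P\cup P\in H^2(C_f,A\otimes A)=(A\otimes A)(-1)
$$
defines a morphism from $X_{n,\F_q}$ to the finite \'etale $\F_q$-scheme $(A\otimes A)(-1)$. So $\omega$ is constant on geometric components, and $\omega(\tau_a^{-1}Fx)=\omega(Fx)=q^{-1}\omega(x)$.

Fix a primitive $N$th root of unity in $\Fb_q$. For any $f$, a symplectic basis of $H^1(C_f,\Z/N\Z)$ identifies the torsors $P$ with tuples $(x_1,y_1,\dots,x_{m-1},y_{m-1})$ of elements of $A$. The torsor is connected exactly when these elements generate $A$, and
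$$
\omega=\sum_j(x_j\otimes y_j-y_j\otimes x_j).
$$
As $N$ is odd, $x\wedge y\mapsto x\otimes y-y\otimes x$ embeds $\wedge^2A$ in $A\otimes A$, and $\omega$ takes values in this subgroup. For $m$ large in terms of $A$, every element of $\wedge^2A$ occurs with $P$ connected. Indeed, we can write the element as a sum of terms $x\wedge y$, and then append the pairs $(x,0)$ for all $x\in A$ and as many pairs $(0,0)$ as needed.

On the other hand, by Proposition~\ref{P:cohomology} with $i=0$ and Proposition~\ref{P:orbits}, there are at most $|\wedge^2A|$ components when $n$ is large. So $\omega$ is a bijection from the set of components to $\wedge^2A$, under which $\tau_a^{-1}F$ becomes multiplication by $q^{-1}$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:main}}
Let $n=2m\geq n_0$ and $\sqrt q\geq2E$. Since $\tau_a$ is an automorphism of finite order of the affine variety $X_{n,\F_q}$, the map $\tau_a^{-1}F$ is the Frobenius of a twisted form $Y$ of $X_{n,\F_q}$, as in \cite[Section 4]{Wood}. By the Grothendieck-Lefschetz trace formula, $\#Y(\F_q)$ is the alternating sum of the traces of this Frobenius on the groups $H_c^{2n-i}(X_{n,\Fb_q},\Q_\ell)$.

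The trace for $i=0$ is $q^n$ times the number of fixed components. When $(q-1,N)=1$, this number is $1$ by Proposition~\ref{P:components}. For $i\geq1$, the eigenvalues have absolute value at most $q^{n-i/2}$ by Deligne's theorem \cite[Corollaire 3.3.4]{Deligne}. Proposition~\ref{P:cohomology} now gives
$$
|\#Y(\F_q)-q^n|\leq\sum_{i\geq1}E^{i+1}q^{n-i/2}\leq2E^2q^{n-1/2}.
$$
By Proposition~\ref{P:count}, this says that
$$
\bigl|\,|A|\,(1-q^{-1})\,M_{q,m}(A,a)-1\,\bigr|\leq\frac{2E^2}{\sqrt q}.
$$
The constants $E$ and $n_0$ depend only on $A$. We take the upper and lower limits in $m$ and then let $q\to\infty$, which proves the theorem.\qed

\begin{thebibliography}{99}

\bibitem{Achter} J.~D. Achter, \emph{The distribution of class groups of function fields}, J. Pure Appl. Algebra \textbf{204} (2006), 316--333.

\bibitem{Brown} K.~S. Brown, \emph{Cohomology of groups}, Graduate Texts in Mathematics 87, Springer, 1982.

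\bibitem{Clauwens} F.~J.-B.~J. Clauwens, \emph{The adjoint group of an Alexander quandle}, arXiv:1011.1587.

\bibitem{CL} H.~Cohen and H.~W. Lenstra, Jr., \emph{Heuristics on class groups of number fields}, Number theory, Noordwijkerhout 1983, Lecture Notes in Math. 1068, Springer, 1984, 33--62.

\bibitem{DS} C.~De Concini and M.~Salvetti, \emph{Cohomology of Artin groups}, Math. Res. Lett. \textbf{3} (1996), 293--297.

\bibitem{Deligne} P.~Deligne, \emph{La conjecture de Weil. II}, Publ. Math. IH\'ES \textbf{52} (1980), 137--252.

\bibitem{EL} J.~S. Ellenberg and A.~Landesman, \emph{Homological stability for generalized Hurwitz spaces and Selmer groups in quadratic twist families over function fields}, arXiv:2310.16286.

\bibitem{ES} J.~S. Ellenberg and M.~Shusterman, \emph{Averages of arithmetic functions over conductors of function fields}, arXiv:2601.01242.

\bibitem{ETW} J.~S. Ellenberg, T.~Tran, and C.~Westerland, \emph{Fox-Neuwirth-Fuks cells, quantum shuffle algebras, and Malle's conjecture for function fields}, arXiv:1701.04541.

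\bibitem{EVW} J.~S. Ellenberg, A.~Venkatesh, and C.~Westerland, \emph{Homological stability for Hurwitz spaces and the Cohen-Lenstra conjecture over function fields}, Ann. of Math. (2) \textbf{183} (2016), 729--786.

\bibitem{EVW2} J.~S. Ellenberg, A.~Venkatesh, and C.~Westerland, \emph{Homological stability for Hurwitz spaces and the Cohen-Lenstra conjecture over function fields, II}, arXiv:1212.0923 (withdrawn).

\bibitem{FM} B.~Farb and D.~Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem{FN} R.~Fox and L.~Neuwirth, \emph{The braid groups}, Math. Scand. \textbf{10} (1962), 119--126.

\bibitem{FV} M.~D. Fried and H.~V\"olklein, \emph{The inverse Galois problem and rational points on moduli spaces}, Math. Ann. \textbf{290} (1991), 771--800.

\bibitem{Katz} N.~M. Katz, \emph{Sommes exponentielles}, Ast\'erisque \textbf{79} (1980).

\bibitem{LL24} A.~Landesman and I.~Levy, \emph{The Cohen--Lenstra moments over function fields via the stable homology of non-splitting Hurwitz spaces}, arXiv:2410.22210.

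\bibitem{LL25} A.~Landesman and I.~Levy, \emph{Homological stability for Hurwitz spaces and applications}, arXiv:2503.03861.

\bibitem{LT} M.~Lipnowski and J.~Tsimerman, \emph{Cohen--Lenstra heuristics for \'etale group schemes and symplectic pairings}, Compos. Math. \textbf{155} (2019), 758--775.

\bibitem{Ma1} Z.~Y. Ma, \emph{Optimal homological vanishing: cancellation of character sums and Patterson's conjecture over $\F_q[t]$}, arXiv:2606.26440.

\bibitem{Ma2} Z.~Y. Ma, \emph{Optimal homological stability: bounding secondary terms of Cohen-Lenstra moments and $S_d$-fields over $\F_q[t]$}, arXiv:2611.23721.

\bibitem{Milne} J.~S. Milne, \emph{\'Etale cohomology}, Princeton University Press, 1980.

\bibitem{RW} O.~Randal-Williams, \emph{Homology of Hurwitz spaces and the Cohen--Lenstra heuristic for function fields (after Ellenberg, Venkatesh, and Westerland)}, S\'eminaire Bourbaki, June 2019, arXiv:1906.07447.

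\bibitem{RoWe} M.~Romagny and S.~Wewers, \emph{Hurwitz spaces}, Groupes de Galois arithm\'etiques et diff\'erentiels, S\'emin. Congr. 13, Soc. Math. France, 2006, 313--341.

\bibitem{Salvetti} M.~Salvetti, \emph{The homotopy type of Artin groups}, Math. Res. Lett. \textbf{1} (1994), 565--577.

\bibitem{Serre} J.-P. Serre, \emph{Algebraic groups and class fields}, Graduate Texts in Mathematics 117, Springer, 1988.

\bibitem{Squier} C.~C. Squier, \emph{The homological algebra of Artin groups}, Math. Scand. \textbf{75} (1994), 5--43.

\bibitem{Wood} M.~M. Wood, \emph{Cohen-Lenstra heuristics and local conditions}, Res. Number Theory \textbf{4} (2018), arXiv:1710.01350.

\end{thebibliography}

\end{document}
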